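\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\Oc}{\overline\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Calder\'on problem for the anisotropic quasilinear elasticity system in dimension $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove uniqueness in the Calder\'on problem of nonlinear plane elasticity, with no assumption of material symmetry. If the Stroh eigenvalues of the elasticity tensor are distinct and vary slowly, then the Dirichlet-to-Neumann map determines all six elastic moduli, with logarithmic stability. It also determines the smooth stored energy function near zero strain, and along regular loading paths. Neither analyticity nor knowledge of the coefficients on the boundary is assumed. The system carries two different conformal structures, so complex geometric optics solutions of Bukhgeim type are not available. We replace products of such solutions by functions on $\Omega\times\Omega$ that solve one system in each variable, and we construct these by weighted $L^2$ estimates.
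\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded simply connected domain with smooth boundary. We study the quasilinear system
\begin{equation}\label{eq:bvp}
\dv \Sigma(x,\nabla u)=0\ \text{ in }\Omega,\qquad u|_{\p\Omega}=f,
\end{equation}
for a displacement $u:\Oc\to\R^2$. It is the vector valued counterpart of the quasilinear conductivity equation treated by Liimatainen and Wu \cite{LW}. The stress is $\Sigma=\p_HW$, where the stored energy $W(x,H)$ is smooth for $x\in\Oc$ and $H\in\R^{2\times2}$ with $\det(I+H)>0$. We make the usual assumptions:
\begin{itemize}
\item[(a)] $W(x,Q(I+H)-I)=W(x,H)$ for all rotations $Q$.
\item[(b)] $W(x,0)=0$, $\Sigma(x,0)=0$, and $\bC(x)=\p_H^2W(x,0)$ is positive definite on symmetric matrices.
\end{itemize}
Let $J$ be the rotation by $\pi/2$. Differentiating (a) in $H$, and then in $Q$ at $Q=I$, gives
\begin{equation}\label{eq:frame}
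\p_H^2W(x,H)\,[J(I+H)]=J\,\Sigma(x,H).
\end{equation}
In particular $\bC J=0$. Thus the elasticity tensor $\bC$ is a quadratic form on symmetric matrices, and it has six independent components.

By Korn's inequality, Schauder estimates \cite{ADN} and the implicit function theorem, \eqref{eq:bvp} has a unique small solution $u_f\in C^{7,1/2}(\Oc)$ when $f$ is smooth and small in $C^8(\p\Omega)$. This solution is smooth. The Dirichlet-to-Neumann map (DN map) is
\[
\Lambda_W(f)=\Sigma(x,\nabla u_f)\nu|_{\p\Omega},
\]
where $\nu$ is the outer unit normal.

We formulate our hypothesis for general linear systems. Let $\bA$ be a smooth field on $\Oc$ of symmetric linear maps of $\R^{N\times2}$. We write $\bA(H,K)=(\bA H):K$ and extend this form complex bilinearly. We call $\bA$ \emph{nondegenerate} if the Dirichlet problem for $\dv(\bA\nabla u)=0$ is uniquely solvable in $H^1$. We then denote its DN map by $\Lambda_{\bA}:H^{1/2}\to H^{-1/2}$. Define the $N\times N$ matrix $\Gamma(x,\lambda)$ by
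\[
b\cdot\Gamma(x,\lambda)a=\bA\big(a\otimes(1,\lambda),\,b\otimes(1,\lambda)\big).
\]
The roots $\lambda_1(x),\dots,\lambda_{2N}(x)$ of $\det\Gamma(x,\lambda)$ are the \emph{Stroh eigenvalues}. We say that $\bA$ is \emph{$(M,\delta)$-admissible} if
\begin{itemize}
\item[(c)] $\norm{\bA}_{C^6(\Oc)}<M$, and $\bA(a\otimes\xi,a\otimes\xi)>1/M$ for real unit vectors $a,\xi$;
\item[(d)] $|\lambda_j-\lambda_k|>1/M$ on $\Oc$ for $j\neq k$;
\item[(e)] $\norm{\nabla\lambda_j}_{C^1(\Oc)}<\delta$ for all $j$.
\end{itemize}

Our main result is the following.

\begin{theorem}\label{t1}
For every $M$ there are $\delta>0$ and $C>0$, depending only on $M$ and $\Omega$, with the following property. Let $W_1,W_2$ satisfy (a) and (b). Assume that their elasticity tensors $\bC_1,\bC_2$ are $(M,\delta)$-admissible and are at least $1/M$ on symmetric matrices.
\begin{itemize}
\item[(i)] If $\Lambda_{\bC_1}=\Lambda_{\bC_2}$, then $\bC_1=\bC_2$. If $\varepsilon=\norm{\Lambda_{\bC_1}-\Lambda_{\bC_2}}\in(0,1/2]$, then
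\[
\norm{\bC_1-\bC_2}_{C^1(\Oc)}\le C\,|\log\varepsilon|^{-1/2}.
\]
\item[(ii)] If $\Lambda_{W_1}(f)=\Lambda_{W_2}(f)$ for all small $f$, then there is $\rho>0$ such that
\[
W_1=W_2\quad\text{on }\Oc\times\{|H|<\rho\}.
\]
If $W_1$ and $W_2$ are also real analytic in $H$, then $W_1=W_2$ everywhere.
\end{itemize}
\end{theorem}

There is no gauge in the conclusion, and $\bC_1$ and $\bC_2$ are not assumed to be close to each other. Theorem \ref{t2} in Section \ref{sec:thm} continues the identity $W_1=W_2$ to finite strains.

The four Stroh eigenvalues of $\bC$ form two conjugate pairs, and they are distinct for an open dense set of tensors. Condition (e) therefore restricts four of the six moduli, while the other two may vary by a large amount. For example, if $\bC_0$ is a constant tensor with distinct eigenvalues and $g$ is any smooth function, the theorem applies in a $C^6$ neighborhood of $e^{g}\bC_0$. By scaling, it also applies to any two smooth tensor fields with distinct eigenvalues on all sufficiently small discs. We do not remove (d) or (e). As far as we know, the problem for arbitrary anisotropic tensors remains open.

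Theorem \ref{t1} follows from an estimate for linear systems of any size. For an admissible $\bA$, the \emph{modes} are the matrices $e_j=a_j\otimes(1,\lambda_j)$ with $\Gamma(x,\lambda_j)a_j=0$ and $|e_j|=1$. They form a basis of $\C^{N\times2}$. A continuous matrix field $R$ is \emph{$M$-transversal} to $\bA$ if $R=\sum_k r_ke_k$ with $1/M<|r_k|<M$ on $\Oc$ for every $k$.

\begin{proposition}\label{p1}
For every $M$ there are $\delta_M>0$ and $C>0$, depending only on $M$, $N$ and $\Omega$, such that the following holds. Let $\bA_1\ne\bA_2$ be nondegenerate and $(M,\delta_M)$-admissible, and let $R$ be $M$-transversal to $\bA_2$. Put $\bB=\bA_1-\bA_2$ and $h=\min(\delta_M,\norm{\bB}_{C^1(\Oc)})$. Then
\begin{equation}\label{eq:main}
\norm{\bB}_{L^2(\Omega)}\le C\norm{\bB R}_{L^2(\Omega)}+e^{C/h^2}\,\norm{\Lambda_{\bA_1}-\Lambda_{\bA_2}}^{1/2}.
\end{equation}
\end{proposition}

Thus the DN map determines $\bA$ once the action of $\bA$ on a single transversal field is known. In elasticity this information is supplied by \eqref{eq:frame}. At zero strain we take $R=J$. At a nonzero strain, \eqref{eq:frame} expresses $\bB R$ through first derivatives of the energies, and \eqref{eq:main} becomes a Gronwall inequality along the loading path. This replaces higher order linearization and explains why analyticity is not needed.

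To prove Proposition \ref{p1} we diagonalize the two systems. Each Stroh eigenvalue defines a complex structure. Bukhgeim's solutions \cite{Bu} require a harmonic weight, but a function that is harmonic for one of our structures is in general not harmonic for the others. We therefore work on $\R^2\times\R^2$. There a weight comparable to $|x-y|^2/h^2$ can be made plurisubharmonic for all pairs of structures at once, and it vanishes on the part of the diagonal where the integral identity is evaluated.

\subsection*{Earlier results}

For the scalar equation $\dv(\gamma(x,u,\nabla u)\nabla u)=0$ with $\gamma$ holomorphic in $(u,\nabla u)$, uniqueness was proved in \cite{CFKKU} for dimensions $n\ge3$ and in \cite{LW} for $n=2$. Wu and Zhou \cite{WZ} obtained a planar result with partial data. Lin \cite{Lin2} recently treated smooth anisotropic scalar equations for $n\geq3$, using the solution of the anisotropic Calder\'on problem in \cite{OA1,CFKU}. In these works the linear part is governed by a single Riemannian metric.

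For isotropic linear elasticity in the plane, Nakamura and Uhlmann \cite{NU1} proved uniqueness near constant Lam\'e parameters, and Imanuvilov and Yamamoto \cite{IY} proved global uniqueness. In dimension three, uniqueness for slowly varying shear modulus is due to Nakamura and Uhlmann \cite{NU2} and Eskin and Ralston \cite{ER}, and global uniqueness was recently announced in \cite{OA2}. Nonlinear St.~Venant--Kirchhoff materials were considered in \cite{NS}.

Much less is known for general anisotropic tensors. The closest work in the plane is that of Ikehata \cite{Ik1,Ik2}, who studied the linearized problem at constant tensors for plates and the relation between plates and plane elasticity. The role of simple roots is already visible there. Piecewise constant tensors in dimension three were treated in \cite{CHN}. For boundary determination and its obstructions see \cite{NT,ISSW}. We know of no earlier uniqueness theorem for the static problem with general smooth anisotropic tensors, even in the linear case and even near a constant tensor.

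Several ideas below have earlier sources. Functions that solve one equation in each variable, together with convexity near the diagonal, are central in \cite{OA1,CFKU}. There they appear as Green kernels that are continued towards the diagonal, whereas we construct the dual objects. Our $L^2$ estimate is H\"ormander's \cite{Ho}, and its use near a totally real set goes back to H\"ormander and Wermer \cite{HW}. Closing a superlinear estimate by interpolation is the principle of \cite{SU}; see \cite{Lin1} for a recent rigidity theorem near the Euclidean metric.

\section{Joint solutions}\label{sec:joint}

Throughout this section $\bA_1$ and $\bA_2$ are $(M,\delta)$-admissible and $\bB=\bA_1-\bA_2$. Constants $C,c$ depend only on $M$, $N$ and $\Omega$, and $\delta$ is smaller than such a constant. We write $D_r(y)$ for the disc of radius $r$ centered at $y$, and $D_r=D_r(0)$. After a translation and a dilation, $0\in\Omega$ and $\Oc\subset D_1$.

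\subsection{Reduction to a diagonal system}

Write $\Gamma(x,\lambda)=\Gamma_0+\lambda\Gamma_1+\lambda^2\Gamma_2$ for the tensor $\bA_1$. If $\dv(\bA_1\nabla u)=0$, then $U=(\p_1u,\p_2u)$ satisfies
\begin{equation}\label{eq:first}
\p_2U=S\,\p_1U+S_0U,\qquad
S=\begin{pmatrix}0&I\\-\Gamma_2^{-1}\Gamma_0&-\Gamma_2^{-1}\Gamma_1\end{pmatrix}.
\end{equation}
Here $S_0$ contains the first derivatives of $\bA_1$, and its first $N$ rows vanish. Conversely, since $\Omega$ is simply connected, every solution of \eqref{eq:first} is the gradient of a solution $u$.

The eigenvalues of $S$ are the $\lambda_j$, and its eigenvectors are the modes $e_j$. By (c) we have $|\lambda_j|\le C$ and $|\operatorname{Im}\lambda_j|\ge c$. By (d) the eigenvalues and the spectral projections are smooth and bounded in $C^6$. Identify $\Oc$ with a closed disc, transport the eigenvectors along its radii, and normalize. This gives smooth modes $e_j$, bounded in $C^5$, whose determinant is bounded away from zero. Substituting $U=\sum_jw_je_j$ turns \eqref{eq:first} into $\cP w=0$, where
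\[
(\cP w)_j=X_jw_j-\sum_lp_{jl}(x)w_l,\qquad X_j=\p_{x_2}-\lambda_j(x)\p_{x_1},\qquad \norm{p_{jl}}_{C^4}\le C .
\]
In the same way $\bA_2$, with eigenvalues $\mu_k$ and modes $e'_k$, gives an operator that we write in the variable $y$:
\[
(\cQ w)_k=Y_kw_k-\sum_lq_{kl}(y)w_l,\qquad Y_k=\p_{y_2}-\mu_k(y)\p_{y_1}.
\]
Fix a linear extension operator $C^\infty(\Oc)\to C_c^\infty(D_2)$ that is bounded in each $C^k$ norm. Apply it to $p_{jl}$, $q_{kl}$, $\lambda_j-\lambda_j(0)$ and $\mu_k-\mu_k(0)$. Now $\cP$ and $\cQ$ are defined on $\R^2$, and
\begin{equation}\label{eq:slow}
\norm{\lambda_j-\lambda_j(0)}_{C^2(\R^2)}+\norm{\mu_k-\mu_k(0)}_{C^2(\R^2)}\le C\delta .
\end{equation}
By rescaling the interior $W^{1,4}$ estimate, we have for $0<h\le1$
\begin{equation}\label{eq:point}
|w(y)|\le Ch^{-1}\norm{w}_{L^2(D_h(y))}+Ch\norm{\cP w}_{L^\infty(D_h(y))}.
\end{equation}

Call a pair $(j,k)$ \emph{near} if $|\lambda_j(0)-\mu_k(0)|<1/(2M)$, and \emph{far} otherwise. By (d), each $j$ belongs to at most one near pair. By \eqref{eq:slow},
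\begin{equation}\label{eq:far}
|\lambda_j(x)-\mu_k(y)|\ge c\quad\text{for all }x,y\in\R^2,\text{ if $(j,k)$ is far}.
\end{equation}
For a near pair,
\begin{equation}\label{eq:near}
\norm{\lambda_j-\mu_k}_{C^1(\R^2)}\le C\norm{\bB}_{C^1(\Oc)}.
\end{equation}
Indeed, simple roots depend smoothly on the coefficients, which gives \eqref{eq:near} when $\norm{\bB}_{C^1}$ is below a small constant. Otherwise \eqref{eq:near} is trivial.

For a matrix function $F=(F_{jk}(x,y))$, let $\cP$ act on $x$ and the first index, and let $\cQ$ act on $y$ and the second index. These operators commute. A \emph{joint solution} is a function $F$ with $\cP F=\cQ F=0$. The product $w_j(x)w'_k(y)$ of two solutions is an example. The joint system is elliptic, so joint solutions are smooth.

\subsection{The weighted estimate}

Let $\Psi$ be smooth and real, and let $\norm{\cdot}_\Psi$ be the norm of $L^2(e^{-\Psi})$. Take $X=\p_2-\lambda\p_1$ with $\lambda=\lambda_j$, and put $V=(-\lambda,1)$. The formal adjoint of $X$ is $X^*=-\bar X+(\bar X\Psi)+\p_1\bar\lambda$. We have
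\[
[X,\bar X]=\beta(\bar X-X),\quad \beta=\frac{\operatorname{Im}\bar X\lambda}{\operatorname{Im}\lambda},
\qquad
X\bar X\Psi=\Psi''(V,\bar V)-(X\bar\lambda)\p_1\Psi,
\]
where $\Psi''$ is the real Hessian, extended bilinearly. Expressing $\bar X$ through $X^*$, we obtain
\[
[X,X^*]=\Psi''(V,\bar V)+b[\lambda]\cdot\nabla\Psi+\beta(X+X^*)+O(1),
\qquad b[\lambda]=-(X\bar\lambda)(1,0)-\beta\bar V .
\]
The term $O(1)$ is a bounded function that does not depend on $\Psi$. By the definition of $\beta$, the vector field $b[\lambda]$ is real. It is linear in $\nabla\lambda$, with coefficients depending smoothly on $\lambda$. For $f\in C_c^\infty$ we have
\[
|(\beta(X+X^*)f,f)_\Psi|\le\norm{Xf}_\Psi^2+C\norm f_\Psi^2,\qquad
\norm{X^*f}^2_\Psi=\norm{Xf}^2_\Psi+([X,X^*]f,f)_\Psi .
\]
Therefore
\begin{equation}\label{eq:one}
\norm{X^*f}_\Psi^2\ge\int\big(\Psi''(V,\bar V)+b[\lambda]\cdot\nabla\Psi-C\big)|f|^2e^{-\Psi}.
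\end{equation}

Now let $\Psi$ be a function on $\R^4$, and let $X=X_j$ and $Y=Y_k$. For $f,g\in C_c^\infty(\R^4)$,
\[
\norm{X^*f+Y^*g}_\Psi^2+\norm{Yf-Xg}_\Psi^2\ge\norm{X^*f}_\Psi^2+\norm{Y^*g}_\Psi^2+2\operatorname{Re}([Y,X^*]f,g)_\Psi,
\]
and $[Y,X^*]=Y\bar X\Psi$. Applying \eqref{eq:one} in each variable gives
\begin{equation}\label{eq:two}
\int\cL_{jk}\Psi(f,g)\,e^{-\Psi}\le\norm{X^*f+Y^*g}_\Psi^2+\norm{Yf-Xg}_\Psi^2+C\big(\norm f_\Psi^2+\norm g_\Psi^2\big).
\end{equation}
Here the Levi form is
\[
\cL_{jk}\Psi(f,g)=\Psi''(Z,\bar Z)+\big(b[\lambda_j](x)\cdot\nabla_x\Psi\big)|f|^2+\big(b[\mu_k](y)\cdot\nabla_y\Psi\big)|g|^2,
\]
with $Z=(Z_x,Z_y)$, $Z_x=f\,(-\bar\lambda_j(x),1)$ and $Z_y=g\,(-\bar\mu_k(y),1)$.

The fields $b[\lambda_j]$ and $b[\mu_k]$ are supported in $D_2$, and their $C^1$ norms are at most $C\delta$. From now on let
\begin{equation}\label{eq:h}
h>0,\qquad \min(\delta,\norm{\bB}_{C^1(\Oc)})\le h\le1 .
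\end{equation}
Then \eqref{eq:slow} and \eqref{eq:near} imply
\begin{equation}\label{eq:bb}
\norm{b[\lambda_j]-b[\mu_k]}_{L^\infty}\le Ch\quad\text{for near pairs}.
\end{equation}

We next construct the weight. Write $\zeta=x-y$ and $r^2=|x|^2+|y|^2$.

\begin{lemma}\label{l:weight}
There is $\psi\in C^\infty(\R^4)$, depending only on $M$, $N$ and $\Omega$, such that $\psi\ge|\zeta|^2$ everywhere, $\psi\le2|\zeta|^2$ for $r\le3$, and
\[
\cL_{jk}\psi(f,g)\ge
\begin{cases}
c\,(|f|^2+|g|^2)&\text{if $(j,k)$ is far},\\
-Ch^2(|f|^2+|g|^2)&\text{if $(j,k)$ is near}.
\end{cases}
\]
Moreover, $\cL_{jk}(r^2)(f,g)\ge|f|^2+|g|^2$ for all pairs.
\end{lemma}

\begin{proof}
Put $\kappa=1/256$, $\omega=1+\kappa|y|^2$ and $\psi_0=\omega|\zeta|^2$. We first work in $\{r\le4\}$. With $Z'=Z_x-Z_y$,
\[
\psi_0''(Z,\bar Z)=2\omega|Z'|^2+8\kappa\operatorname{Re}\big[(\zeta\cdot Z')(y\cdot\bar Z_y)\big]+2\kappa|\zeta|^2|Z_y|^2\ge|Z'|^2+\kappa|\zeta|^2|g|^2 .
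\]
The first order part of $\cL_{jk}\psi_0$ equals
\begin{equation}\label{eq:drift}
2\omega\,\zeta\cdot\big(b[\lambda_j](x)|f|^2-b[\mu_k](y)|g|^2\big)+2\kappa|\zeta|^2\big(y\cdot b[\mu_k](y)\big)|g|^2 .
\end{equation}
For a far pair, \eqref{eq:far} gives $|Z'|^2\ge c(|f|^2+|g|^2)$, while \eqref{eq:drift} is at most $C\delta(|f|^2+|g|^2)$ in absolute value. This proves the first bound for $\psi_0$.

For a near pair we only have $|Z'|\ge|f-g|$, but there is cancellation in \eqref{eq:drift}. The vector in its first term is
\[
b[\lambda_j](x)(|f|^2-|g|^2)+\big(b[\lambda_j](x)-b[\lambda_j](y)\big)|g|^2+\big(b[\lambda_j]-b[\mu_k]\big)(y)|g|^2 .
\]
We have $\big||f|^2-|g|^2\big|\le|f-g|^2+2|f-g||g|$. Together with \eqref{eq:bb}, this bounds the absolute value of \eqref{eq:drift} by
\[
C\delta\big(|f-g|^2+|\zeta|^2|g|^2\big)+Ch|\zeta||g|^2 .
\]
For small $\delta$ the Hessian absorbs all of this except $Ch^2|g|^2$. This proves the second bound for $\psi_0$.

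It remains to extend the weight. If $\theta$ is smooth, convex and nondecreasing, then the Hessian of $\theta(r^2)$ is at least $2\theta'(r^2)$ times the identity. Since the fields $b$ are supported in $D_2$,
\[
\cL_{jk}\big(\theta(r^2)\big)(f,g)\ge(2-C\delta)\,\theta'(r^2)(|f|^2+|g|^2)\ge\theta'(r^2)(|f|^2+|g|^2).
\]
This includes the last assertion of the lemma. Choose such a $\theta$ with $\theta(r^2)=0$ for $r\le3$ and $\theta'(r^2)=1$ for $r\ge4$. Let $\chi\in C_c^\infty(\R^4)$ be nonnegative and equal to $1$ for $r\le4$. Then $\psi=\chi\psi_0+L\theta(r^2)$ has the stated properties if the constant $L$ is large enough.
\end{proof}

\subsection{Solutions with prescribed values on the diagonal}

For $t>0$ write $\norm{\phi}_{\pm t}=\norm{e^{\pm t|y|^2}\phi}_{L^2(\Omega)}$. Let $I^{jk}$ be the matrix with entry $1$ in position $(j,k)$ and zeros elsewhere.

\begin{proposition}\label{p2}
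There is $t_0\ge1$, depending only on $M$, $N$ and $\Omega$, such that the following holds. Let $t\ge t_0$, and let $h\le1/t$ satisfy \eqref{eq:h}. For every far pair $(j,k)$ and every $\phi\in C_c^\infty(\Omega)$ there is a joint solution $F$ on $\R^4$ such that
\begin{align}
\norm{F(y,y)-\phi(y)I^{jk}}_{-t}&\le C\big(t^{-1/2}\norm{\phi}_{-t}+h\norm{\nabla\phi}_{-t}\big),\label{eq:diag}\\
\norm{F}_{H^4(\Omega\times\Omega)}&\le e^{C/h^2}\norm{\phi}_{H^1(\Omega)}.\label{eq:size}
\end{align}
The constant $C$ does not depend on $t$ or $h$.
\end{proposition}

\begin{proof}
Take $\Psi=h^{-2}\psi+tr^2$. On $L^2(\R^4,e^{-\Psi})$ consider the maximal closed operators
\[
d_0F=(\cP F,\cQ F),\qquad d_1(f,g)=\cQ f-\cP g .
\]
Then $d_1d_0=0$. For $\alpha=(f,g)$, the $(l,n)$ entries of $d_0^*\alpha$ and $d_1\alpha$ are $X_l^*f_{ln}+Y_n^*g_{ln}$ and $Y_nf_{ln}-X_lg_{ln}$, up to terms bounded by $C|\alpha|$. Sum \eqref{eq:two} over all pairs and use Lemma \ref{l:weight}. If $t_0$ is large, the term $tr^2$ absorbs all terms of order zero, and we get
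\begin{equation}\label{eq:apriori}
\sum_{l,n}m_{ln}\norm{\alpha_{ln}}_\Psi^2\le C\big(\norm{d_0^*\alpha}_\Psi^2+\norm{d_1\alpha}_\Psi^2\big),\qquad \alpha\in C_c^\infty .
\end{equation}
Here $m_{ln}=h^{-2}\geq t$ for far pairs and $m_{ln}=t$ for near pairs. The principal coefficients are bounded. Cutting off at infinity and applying Friedrichs' lemma therefore extends \eqref{eq:apriori} to all $\alpha$ in the domains of both $d_0^*$ and $d_1$.

Let $\gamma\in\ker d_1$, and let $\alpha$ be in the domain of $d_0^*$. Let $\alpha'$ be the orthogonal projection of $\alpha$ onto $\ker d_1$. The range of $d_0$ lies in $\ker d_1$, so $d_0^*\alpha'=d_0^*\alpha$. Hence
\[
|(\gamma,\alpha)_\Psi|^2=|(\gamma,\alpha')_\Psi|^2\le C\norm{d_0^*\alpha}_\Psi^2\sum_{l,n}m_{ln}^{-1}\norm{\gamma_{ln}}_\Psi^2 .
\]
By the Hahn--Banach theorem there is $F_1$ with
\begin{equation}\label{eq:solve}
d_0F_1=\gamma,\qquad\norm{F_1}_\Psi^2\le C\sum_{l,n}m_{ln}^{-1}\norm{\gamma_{ln}}_\Psi^2 .
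\end{equation}

We apply this to $\gamma=d_0F_0$, where $F_0(x,y)=\phi(y)I^{jk}$, and set $F=F_0-F_1$. The derivative $Y_k\phi$ occurs only in the far entry $(j,k)$ of $\gamma$. All other terms of $\gamma$ are bounded by $C|\phi(y)|$. For $y\in\Omega$ we have $|x|^2\ge|y|^2-2|\zeta|$. Since $\psi\ge|\zeta|^2$ and $th\le1$, it follows that
\[
\int_{\R^2}e^{-\Psi(x,y)}dx\le e^{-2t|y|^2}\int_{\R^2}e^{-|\zeta|^2/h^2+2|\zeta|/h}d\zeta\le Ch^2e^{-2t|y|^2}.
\]
Thus \eqref{eq:solve} gives
\begin{equation}\label{eq:F1}
\norm{F_1}_\Psi\le Ch\big(t^{-1/2}\norm\phi_{-t}+h\norm{\nabla\phi}_{-t}\big).
\end{equation}

For $y\in\Omega$ and $|\zeta|\le h$ we have $r\le3$, and so $\Psi\le2t|y|^2+C$. Also $|\cP F_1|=|\cP F_0|\le C|\phi(y)|$. Apply \eqref{eq:point} to $F_1(\cdot,y)$, square, multiply by $e^{-2t|y|^2}$ and integrate over $y\in\Omega$. We obtain
\[
\norm{F_1(y,y)}_{-t}\le Ch^{-1}\norm{F_1}_\Psi+Ch\norm\phi_{-t}.
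\]
Together with \eqref{eq:F1} and $h\le t^{-1/2}$, this proves \eqref{eq:diag}.

Finally, $\Psi\le C/h^2$ on $D_1\times D_1$, so $\norm{F}_{L^2(D_1\times D_1)}\le e^{C/h^2}\norm\phi_{H^1}$. Interior estimates for the joint system give \eqref{eq:size}.
\end{proof}

The same method in one variable gives a fact needed for the nonlinear problem.

\begin{lemma}\label{l:span}
There are finitely many real solutions of $\dv(\bA_1\nabla v)=0$, smooth on $\Oc$, whose gradients span $\R^{N\times2}$ at every point of $\Oc$.
\end{lemma}

\begin{proof}
Fix $x_0\in\Oc$ and use \eqref{eq:one} with $\Psi=|x-x_0|^2/s^2$. For small $s$ we get $\norm\alpha_\Psi\le Cs\norm{\cP^*\alpha}_\Psi$ for all $\alpha\in C_c^\infty(\R^2)$. Let $w_0$ be a constant unit vector, so that $|\cP w_0|\le C$. By duality there is $w_1$ with $\cP w_1=\cP w_0$ and $\norm{w_1}_\Psi\le Cs^2$. Then \eqref{eq:point} gives $|w_1(x_0)|\le Cs$. Hence the values at $x_0$ of the solutions $w_0-w_1$ span $\C^{2N}$. Take real and imaginary parts of the corresponding solutions $v$, and use the compactness of $\Oc$.
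\end{proof}

\section{Proof of Proposition \ref{p1}}

Put $\varepsilon=\norm{\Lambda_{\bA_1}-\Lambda_{\bA_2}}$ and $B_{jk}=\bB(e_j,e_k')$. We will fix $t\geq t_0$ depending only on $M$, $N$ and $\Omega$, and afterwards choose $\delta=\delta_M\le1/t$. The number $h=\min(\delta,\norm\bB_{C^1})$ then satisfies the hypotheses of Proposition \ref{p2}. Constants that may depend on $t$ are denoted by $C_t$.

\subsection{The integral identity}

Let $\mathcal S_1$ and $\mathcal S_2$ be the closed subspaces of $H^2(\Omega;\C^{2N})$ formed by the solutions of $\cP w=0$ and $\cQ w'=0$. Given $w\in\mathcal S_1$ and $w'\in\mathcal S_2$, let $u$ and $v$ have mean zero and gradients $\sum w_je_j$ and $\sum w_k'e_k'$. The tensors are symmetric, so Green's formula gives
\[
\int_\Omega\sum_{j,k}B_{jk}w_jw_k'\,dy=\int_\Omega\bB(\nabla u,\nabla v)\,dy=\langle(\Lambda_{\bA_1}-\Lambda_{\bA_2})u,v\rangle .
\]
The right side is bounded by $C\varepsilon\norm w_{L^2}\norm{w'}_{L^2}$.

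We extend this bound to a joint solution $F\in H^4(\Omega\times\Omega)$. Such an $F$ belongs to the Hilbert tensor product $H^2\otimes H^2$. Applying a bounded functional in either variable produces a solution in the other variable, so $F\in\mathcal S_1\otimes\mathcal S_2$. In orthonormal bases $(w^p)$ and $(w'^q)$ of these spaces,
\[
F=\sum_{p,q}c_{pq}\,w^p\otimes w'^q,\qquad\sum_{p,q}|c_{pq}|^2\le C\norm F_{H^4}^2 .
\]
Point evaluations are uniformly bounded on $H^2(\Omega)$. Therefore $\sum_p|w^p(x)|^2\le C$ on $\Oc$, and the same holds for $(w'^q)$. The series thus converges uniformly, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:identity}
\Big|\int_\Omega\sum_{j,k}B_{jk}(y)F_{jk}(y,y)\,dy\Big|\le C\varepsilon\norm F_{H^4(\Omega\times\Omega)} .
\end{equation}

\subsection{The case of far pairs}

Let $(j,k)$ be far. Inserting the solution of Proposition \ref{p2} into \eqref{eq:identity}, we get for all $\phi\in C_c^\infty(\Omega)$
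\begin{equation}\label{eq:test}
\Big|\int_\Omega B_{jk}\phi\,dy\Big|\le C\norm\bB_t\big(t^{-1/2}\norm\phi_{-t}+h\norm{\nabla\phi}_{-t}\big)+e^{C/h^2}\varepsilon\norm\phi_{H^1}.
\end{equation}
Choose $\chi_h\in C_c^\infty(\Omega)$ with $0\le\chi_h\le1$ and $|\nabla\chi_h|\le C/h$, equal to $1$ at distance at least $h$ from $\p\Omega$. Take $\phi=\chi_h\overline{B_{jk}}\,e^{2t|y|^2}$. The boundary strip has area at most $Ch$, so
\[
\norm\phi_{-t}\le C\norm\bB_t,\qquad\norm\phi_{H^1}\le C_th^{-1/2}\norm\bB_{C^1},\qquad
\norm{B_{jk}}_t^2\le\int_\Omega B_{jk}\phi\,dy+C_th\norm\bB_{C^1}^2 .
\]
We substitute these into \eqref{eq:test} and use Young's inequality on the term $C_th^{1/2}\norm\bB_t\norm\bB_{C^1}$. The result is
\begin{equation}\label{eq:farest}
\norm{B_{jk}}_t^2\le Ct^{-1/2}\norm\bB_t^2+C_th\norm\bB_{C^1}^2+C_te^{C/h^2}\varepsilon .
\end{equation}

\subsection{The case of near pairs}

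Write $R=\sum_kr_ke_k'$. For each $j$,
\[
\sum_kr_kB_{jk}=\bB(e_j,R).
\]
At most one term on the left belongs to a near pair, and $1/M<|r_k|<M$. Since both families of modes are uniformly bases, we obtain the pointwise bound
\begin{equation}\label{eq:alg}
|\bB|\le C|\bB R|+C\sum_{(j,k)\text{ far}}|B_{jk}| .
\end{equation}

Combine \eqref{eq:farest} with \eqref{eq:alg}, and fix $t$ so large that the terms $Ct^{-1/2}\norm\bB_t^2$ are absorbed by the left side. The weighted norms are now equivalent to the $L^2$ norm, and therefore
\begin{equation}\label{eq:almost}
\norm\bB_{L^2}\le C\norm{\bB R}_{L^2}+Ch^{1/2}\norm\bB_{C^1}+e^{C/h^2}\varepsilon^{1/2}.
\end{equation}
By (c) and the Gagliardo--Nirenberg inequality $\norm\bB_{C^1}\le C\norm\bB_{L^2}^{5/7}\norm\bB_{C^6}^{2/7}$, we have
\begin{equation}\label{eq:GN}
\norm\bB_{C^1}^{7/5}\le C\norm\bB_{L^2}.
\end{equation}
The definition of $h$ gives $h^{1/2}\le\delta^{1/10}\norm\bB_{C^1}^{2/5}$. Hence the middle term of \eqref{eq:almost} is at most $C\delta^{1/10}\norm\bB_{L^2}$. It is absorbed when $\delta=\delta_M$ is small enough, and \eqref{eq:main} follows. \qed

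\section{Proof of Theorem \ref{t1} and finite strains}\label{sec:thm}

From now on $N=2$.

\subsection{The elasticity tensor}

Let $\bC$ satisfy the hypotheses of Theorem \ref{t1}. We first show that $J$ is transversal to $\bC$. Since $\bC$ is symmetric and $\bC J=0$, the matrix $\bC e_k$ is symmetric. It annihilates the vector $(1,\lambda_k)$, because $\Gamma(x,\lambda_k)a_k=0$. Thus
\[
\bC e_k=c_k\begin{pmatrix}\lambda_k^2&-\lambda_k\\-\lambda_k&1\end{pmatrix}.
\]
The kernel of $\bC$ is spanned by $J$, while $e_k$ has rank one, so $c_k\ne0$. By the Vandermonde determinant, any three of the four matrices $\bC e_k$ are linearly independent.

Write $J=\sum_kr_ke_k$. Then $\sum_kr_k\bC e_k=0$. If one coefficient $r_k$ vanished, all of them would vanish, which is impossible. The values $\bC(x)$ lie in a compact set of tensors with these properties, and this set depends only on $M$. Hence $J$ is $M'$-transversal to $\bC$ for some $M'\ge M$ depending only on $M$.

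Take $\delta=\delta_{M'}$ in Theorem \ref{t1}. The tensors $\bC_1,\bC_2$ are nondegenerate by Korn's inequality. Suppose that $\bB=\bC_1-\bC_2\ne0$. As $\bB J=0$, Proposition \ref{p1} and \eqref{eq:GN} give
\[
c\,h^{7/5}\le\norm\bB_{L^2}\le e^{C/h^2}\varepsilon^{1/2}.
\]
In particular $\varepsilon>0$, which proves uniqueness. If $\varepsilon\le1/2$, the same inequality gives $|\log\varepsilon|\le C/h^2$. Finally $\norm\bB_{C^1}\le Ch$, because $\delta$ is fixed and $\norm\bB_{C^1}\le2M$. This proves part (i).

\subsection{The stored energy}

An \emph{equilibrium} of $W$ is a solution of $\dv\Sigma(x,\nabla u)=0$ that is smooth on $\Oc$. We call it \emph{regular} if the tensor $\p_H^2W(x,\nabla u)$ is nondegenerate and, for some $M$, it is $(M,\delta_M)$-admissible and $J(I+\nabla u)$ is $M$-transversal to it. These conditions are open in $C^7(\Oc)$. Under the hypotheses of Theorem \ref{t1}, the equilibrium $u=0$ is regular.

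By the implicit function theorem in $C^{7,1/2}(\Oc)$, the equilibria near a regular equilibrium are parametrized smoothly by their boundary values. Their tractions $\Sigma\nu$ define the \emph{local DN map} at that equilibrium.

\begin{lemma}\label{l:cont}
Let $u^0$ be a regular equilibrium of $W_1$. Assume that $W_1(x,\cdot)$ and $W_2(x,\cdot)$ agree to second order at $\nabla u^0(x)$ for every $x\in\Oc$, so that $u^0$ is also a regular equilibrium of $W_2$. If the two local DN maps at $u^0$ agree, then $W_1=W_2$ in a neighborhood of $\{(x,\nabla u^0(x)):x\in\Oc\}$.
\end{lemma}

\begin{proof}
Let $f$ be smooth and small in $C^8(\p\Omega)$. For $0\le s\le1$, let $u_i^s$ be the equilibrium of $W_i$ near $u^0$ with boundary value $u^0+sf$. Put
\[
\Sigma_i^s=\p_HW_i(x,\nabla u_i^s),\qquad\bA_i^s=\p_H^2W_i(x,\nabla u_i^s),\qquad\bB^s=\bA_1^s-\bA_2^s,\qquad R^s=J(I+\nabla u_2^s).
\]
Differentiating the local DN maps gives $\Lambda_{\bA_1^s}=\Lambda_{\bA_2^s}$. Both tensors are close in $C^6$ to $\bA_1^0=\bA_2^0$. Proposition \ref{p1} therefore applies with a constant independent of $s$, and
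\[
\norm{\bB^s}_{L^2}\le C\norm{\bB^sR^s}_{L^2}.
\]
By \eqref{eq:frame} for $W_1$ and for $W_2$,
\[
\bB^sR^s=J(\Sigma_1^s-\Sigma_2^s)-\bA_1^s\big[J\nabla(u_1^s-u_2^s)\big].
\]
Both differences on the right vanish at $s=0$. We estimate their derivatives in $s$, which we denote by a dot. The function $z=\dot u_1^s-\dot u_2^s$ vanishes on $\p\Omega$, and
\[
\dv(\bA_2^s\nabla z)=-\dv(\bB^s\nabla\dot u_1^s),\qquad
\dot\Sigma_1^s-\dot\Sigma_2^s=\bB^s\nabla\dot u_1^s+\bA_2^s\nabla z .
\]
The gradient $\nabla\dot u_1^s$ is bounded. The Dirichlet problem for $\bA_2^s$ has a uniformly bounded inverse $H^{-1}\to H^1_0$, since $\bA_2^s$ is close to a nondegenerate tensor. Hence
\[
\norm{\nabla z}_{L^2}+\norm{\dot\Sigma_1^s-\dot\Sigma_2^s}_{L^2}\le C\norm{\bB^s}_{L^2}.
\]
Integrating in $s$, we arrive at
\[
\norm{\bB^s}_{L^2}\le C\int_0^s\norm{\bB^{s'}}_{L^2}\,ds' .
\]
Gronwall's inequality gives $\bB^s=0$. Consequently $u_1^s=u_2^s$ and $\Sigma_1^s=\Sigma_2^s$.

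Let $v_1,\dots,v_d$ be the solutions given by Lemma \ref{l:span} for the tensor $\bA_1^0$. For small $\tau\in\R^d$, let $u_\tau$ be the common equilibrium with boundary value $u^0+\sum_l\tau_lv_l$. The differential of $\tau\mapsto\nabla u_\tau(x)$ at $\tau=0$ is surjective, uniformly in $x\in\Oc$. The image of this map thus contains a ball centered at $\nabla u^0(x)$ whose radius does not depend on $x$. On this ball $\p_HW_1(x,\cdot)=\p_HW_2(x,\cdot)$. The energies agree at the center, so they agree on the ball.
\end{proof}

We can now prove part (ii) of Theorem \ref{t1}. Differentiating $\Lambda_{W_1}=\Lambda_{W_2}$ at $f=0$ gives $\Lambda_{\bC_1}=\Lambda_{\bC_2}$, so $\bC_1=\bC_2$ by part (i). By (b), the two energies agree to second order at $H=0$. Lemma \ref{l:cont} with $u^0=0$ gives $W_1=W_2$ for $|H|<\rho$. The assertion for analytic energies follows because $\{H:\det(I+H)>0\}$ is connected. \qed

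\subsection{Finite strains}

A \emph{loading path} for $W$ is a family of equilibria $u^s$, $0\le s\le1$, that is continuous in $C^{7,1/2}(\Oc)$ and starts at $u^0=0$. It is \emph{regular} if every $u^s$ is regular.

Regular paths need not be small. Suppose, for example, that $W$ does not depend on $x$. A path of homogeneous deformations is then regular as long as strong ellipticity holds, the Stroh eigenvalues stay distinct, and the coefficients $r_k$ of $J(I+\nabla u^s)$ do not vanish. Such a path persists as a regular path under small $x$-dependent perturbations of $W$ that preserve (a) and (b).

\begin{theorem}\label{t2}
Let $W_1,W_2$ satisfy the hypotheses of Theorem \ref{t1}. Assume that for every regular loading path for $W_1$ there is a loading path for $W_2$ with the same boundary displacements and tractions. Then, for every regular loading path $u^s$ for $W_1$, we have $W_1=W_2$ in a neighborhood of
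\[
\{(x,\nabla u^s(x)):x\in\Oc,\ 0\le s\le1\}.
\]
\end{theorem}

\begin{proof}
Let $T$ be the set of $\sigma\in[0,1]$ such that $W_1=W_2$ near the graph of $\nabla u^s$ for all $s\le\sigma$. It is relatively open. Short loading paths show that $\Lambda_{W_1}=\Lambda_{W_2}$ near $f=0$, so $0\in T$ by Theorem \ref{t1}.

Suppose that $\sigma>0$ and $[0,\sigma)\subset T$. By continuity, the energies agree to second order along $\nabla u^s$ for all $s\le\sigma$. Thus these $u^s$ are regular equilibria of $W_2$ as well. Follow the path up to $u^\sigma$, and then continue it by a short straight segment in the boundary data. This is a regular loading path for $W_1$. By local uniqueness, the corresponding path for $W_2$ coincides with it up to $u^\sigma$, and afterwards follows the local branch of equilibria of $W_2$. Hence the local DN maps at $u^\sigma$ agree, and Lemma \ref{l:cont} gives $\sigma\in T$. Therefore $T=[0,1]$.
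\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.

\bibitem{Bu} A. L. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, \emph{J. Inverse Ill-Posed Probl.} 16 (2008), 19--33.

\bibitem{CFKKU} C. I. C\^arstea, A. Feizmohammadi, Y. Kian, K. Krupchyk and G. Uhlmann, The Calder\'on inverse problem for isotropic quasilinear conductivities, \emph{Adv. Math.} 391 (2021), 107956.

\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, The anisotropic Calder\'on problem and its linearizations from local boundary measurements, arXiv:2612.32591.

\bibitem{CHN} C. I. C\^arstea, N. Honda and G. Nakamura, Uniqueness in the inverse boundary value problem for piecewise homogeneous anisotropic elasticity, \emph{SIAM J. Math. Anal.} 50 (2018), 3291--3302.

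\bibitem{ER} G. Eskin and J. Ralston, On the inverse boundary value problem for linear isotropic elasticity, \emph{Inverse Problems} 18 (2002), 907--921.

\bibitem{Ho} L. H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, \emph{Acta Math.} 113 (1965), 89--152.

\bibitem{HW} L. H\"ormander and J. Wermer, Uniform approximation on compact sets in $\C^n$, \emph{Math. Scand.} 23 (1968), 5--21.

\bibitem{Ik1} M. Ikehata, The linearization of the Dirichlet to Neumann map in anisotropic plate theory, \emph{Inverse Problems} 11 (1995), 165--181.

\bibitem{Ik2} M. Ikehata, A relationship between two Dirichlet to Neumann maps in anisotropic elastic plate theory, \emph{J. Inverse Ill-Posed Probl.} 4 (1996), 233--243.

\bibitem{ISSW} J. Ilmavirta, M. Salo, H. Schl\"uter and D. Windisch, Boundary determination from the anisotropic elastic Dirichlet-to-Neumann map, arXiv:2611.04856.

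\bibitem{IY} O. Yu. Imanuvilov and M. Yamamoto, Global uniqueness in inverse boundary value problems for the Navier--Stokes equations and Lam\'e system in two dimensions, \emph{Inverse Problems} 31 (2015), 035004.

\bibitem{LW} T. Liimatainen and R. Wu, Calder\'on problem for the quasilinear conductivity equation in dimension 2, arXiv preprint, 2023.

\bibitem{Lin1} Y.-H. Lin, The anisotropic Calder\'on problem: rigidity near the Euclidean metric, arXiv:2609.17261.

\bibitem{Lin2} Y.-H. Lin, The anisotropic Calder\'on problem for quasilinear elliptic equations with local data, arXiv:2612.50962.

\bibitem{NS} G. Nakamura and Z. Sun, An inverse boundary value problem for St.~Venant--Kirchhoff materials, \emph{Inverse Problems} 10 (1994), 1159--1163.

\bibitem{NT} G. Nakamura and K. Tanuma, A nonuniqueness theorem for an inverse boundary value problem in elasticity, \emph{SIAM J. Appl. Math.} 56 (1996), 602--610.

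\bibitem{NU1} G. Nakamura and G. Uhlmann, Identification of Lam\'e parameters by boundary measurements, \emph{Amer. J. Math.} 115 (1993), 1161--1187.

\bibitem{NU2} G. Nakamura and G. Uhlmann, Global uniqueness for an inverse boundary problem arising in elasticity, \emph{Invent. Math.} 118 (1994), 457--474; erratum, 152 (2003), 205--207.

\bibitem{OA1} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, 2026, \url{github.com/openai/math}.

\bibitem{OA2} OpenAI, Global uniqueness for the smooth isotropic elasticity inverse problem, preprint, 2026, \url{github.com/openai/math}.

\bibitem{SU} P. Stefanov and G. Uhlmann, Linearizing non-linear inverse problems and an application to inverse backscattering, \emph{J. Funct. Anal.} 256 (2009), 2842--2866.

\bibitem{WZ} R. Wu and T. Zhou, Partial data Calder\'on problem for quasilinear conductivities in dimension 2, arXiv:2607.17126.

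\end{thebibliography}

\end{document}
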